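\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[all]{xy}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{{\rm(\alph{enumi})}}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\K}{\mathbb K}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\LS}{\mathrm{LS}}
\newcommand{\As}{\mathrm{As}}
\newcommand{\Lie}{\mathrm{Lie}}
\newcommand{\Com}{\mathrm{Com}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\di}[1]{\mathrm{di}\text{-}#1}
\newcommand{\ini}[1]{\mathrm{di}\text{-}#1^{\mathrm I}}
\newcommand{\free}[1]{\langle #1\rangle}

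\begin{document}

\title[Free initial dialgebras via scalable bimodules]{Free initial dialgebras via scalable bimodules, with a basis in the left-symmetric case}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A dialgebra of a variety is called initial if the average of its two multiplications belongs to that variety. Dauletiyarova, Makhlouf and Sartayev introduced these algebras. They asked for a basis of the free initial left-symmetric dialgebra, and whether the construction preserves Koszulness. This paper settles both problems. We first introduce scalable bimodules and their skew cocycles. For every variety, they present the free initial dialgebra as the direct sum of the free algebra of the variety and one module. For left-symmetric algebras we prove that this module is free and identify its generators. This gives a basis, and the dimensions in all degrees, which had been computed up to degree five. We then show that the operads of initial associative, Lie and left-symmetric dialgebras are not Koszul. The embedding and recognition problems of the same authors are answered as well.
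\end{abstract}

\subjclass[2020]{17A30, 17A50, 17D25, 18M70}
\keywords{Dialgebra, averaging operator, left-symmetric algebra, free algebra, Koszul operad}

\maketitle
\tableofcontents
\allowdisplaybreaks

\section{Introduction}

We reduce the description of free initial dialgebras to that of a module over an associative algebra. We then use this reduction to solve open problems from \cite{DMS} on their bases and on the Koszulness of their operads.

\subsection{Averaging operators and dialgebras}\

Let $\Var$ be a variety of algebras with one multiplication. A linear operator $P$ on an algebra in $\Var$ is {\bf averaging} if $P(a)P(b)=P(P(a)b)=P(aP(b))$. It produces two multiplications
\begin{equation}\label{eq:av}
a\vdash b=P(a)b,\qquad a\dashv b=aP(b),
\end{equation}
which satisfy the identities of the variety $\di{\Var}$ of {\bf $\Var$-dialgebras} \cite{Ag,GuK,Ko}. The varieties $\Com$, $\As$ and $\Lie$ of commutative associative, associative and Lie algebras lead in this way to perm algebras, to Loday's dialgebras \cite{Lo} and to Leibniz algebras. Free $\Var$-dialgebras are well understood. The multilinear component of degree $n$ consists of $n$ copies of $\Var(n)$, one for each variable that can be left outside of $P$.

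\subsection{Initial dialgebras and their open problems}

\subsubsection{Recovering an algebra from its dialgebra}
The two multiplications of a dendriform algebra add up to an associative one. Dialgebras behave differently, since the multiplication
\begin{equation}\label{eq:star}
a\star b=\tfrac12(a\vdash b+a\dashv b)
\end{equation}
on a $\Var$-dialgebra need not belong to $\Var$. Dauletiyarova, Makhlouf and Sartayev \cite{DMS} call the dialgebra {\bf initial} when it does, and denote the resulting variety by $\ini{\Var}$. They found its defining identities when $\Var$ is quadratic, and bases of its free algebras for $\Var=\Com$, $\As$ and $\Lie$. Kolesnikov and Sartayev \cite{KS} then studied the Koszul dual structures, the initial pre-algebras.

For the variety $\LS$ of {\bf left-symmetric algebras}, defined by
\begin{equation}\label{eq:LS}
(ab)c-a(bc)=(ba)c-b(ac),
\end{equation}
a computer calculation in \cite{DMS} gave
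\begin{equation}\label{eq:table}
\dim\ini{\LS}(n)=1,\ 4,\ 24,\ 176,\ 1620\qquad(n=1,\dots,5).
\end{equation}

\subsubsection{The problems}
The paper \cite{DMS} ends with eight problems. We keep their numbering.
\begin{itemize}
\item Problem 1 asks for a basis of the free algebra $\ini{\LS}\free X$.
\item Problem 2 asks for a uniform way to obtain a basis of $\ini{\Var}\free X$ from one of $\Var\free X$.
\item Problem 5 asks whether the Koszulness of $\Var$ implies that of the dual operad $(\ini{\Var})^!$.
\item Problem 6 asks how to recognize the $\star$-polynomials in $\ini{\Var}\free X$.
\item Problems 3, 7 and 8 ask whether the algebras of $\Var$ and of $\Var^!$ embed into those of $\ini{\Var}$ and of $(\ini{\Var})^!$ respectively.
\end{itemize}
Problem 4 concerns the defining relations of the dual operads. For these relations see \cite{KS}; they are not considered here.

\subsection{Scalable bimodules and the main results}

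\subsubsection{The role of the factor one half}
The additional identities of $\ini{\Var}$ mix the $n$ copies of $\Var(n)$ mentioned above. Hence the usual basis of a free dialgebra is poorly adapted to them. We work instead with the ideal spanned by the differences $a\vdash b-a\dashv b$. On this ideal, $\star$ acts by one half of the dialgebra action. In an initial dialgebra the ideal is therefore a bimodule of $\Var$ which remains one after its actions are halved. We call such a bimodule {\bf scalable}.

The scalable bimodules over an algebra $A$ are the modules over an associative algebra $W(A)$. We construct a $W(A)$-module $H(A)$ by generators and relations, and prove that
\[
\ini{\Var}\free X=\Var\free X\oplus H(\Var\free X).
\]

\subsubsection{The left-symmetric case}
For a free left-symmetric algebra $A$, the module $H(A)$ turns out to be free over $W(A)$. This solves Problem 1.

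\begin{thm}\label{thm:introA}
Let $A=\LS\free X$, $V=\K X$ and $Y=A/[A,A]$. There is an isomorphism of multigraded vector spaces
\[
\ini{\LS}\free X\cong A\oplus\big(T(V)\otimes\Sym(Y)\otimes Y\otimes V\big).
\]
If $a=a(t)$ is the power series defined by $a=te^a$, and $y=1-e^{-a}$, then
\begin{equation}\label{eq:egf}
\sum_{n\geq1}\dim\ini{\LS}(n)\frac{t^n}{n!}=a+\frac{t\,y\,e^{y}}{1-t}.
\end{equation}
\end{thm}

The basis itself is written out in Theorem~\ref{thm:basis}. Its proof uses the theorem of Foissy \cite{Fo} and Chapoton \cite{Ch} that $A$ is free as a Lie algebra.

\subsubsection{Koszulness}
The generating series lead to a negative answer to Problem 5, in three classical cases.

\begin{thm}\label{thm:introB}
For each of the Koszul operads $\Var=\As,\Lie,\LS$, neither $\ini{\Var}$ nor its Koszul dual is Koszul.
\end{thm}

Problems 3, 6, 7 and 8 have short positive answers, which we record along the way. For Problem 2 we obtain a uniform presentation, from which a basis can be computed in each degree. We do not claim a closed formula for every variety.

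\subsection{Organization of the paper}\

In Section~\ref{sec:2}, we introduce scalable bimodules and skew cocycles. They give the universal initial dialgebra of an algebra (Theorem~\ref{thm:univ}). For quadratic varieties we make its presentation explicit (Proposition~\ref{pro:quad}).

In Section~\ref{sec:3}, we specialize to left-symmetric algebras. We determine $W(A)$ and prove that $H(A)$ is free (Theorem~\ref{thm:free}). The basis and Theorem~\ref{thm:introA} follow.

In Section~\ref{sec:4}, we prove Theorem~\ref{thm:introB} and answer the embedding problems for the dual operads (Proposition~\ref{pro:dual}).

\smallskip
\noindent{\bf Notations.}
The ground field $\K$ has characteristic zero. A variety $\Var$ is given by a set $\Sigma$ of multilinear identities of degree at least two, and the same symbol denotes its operad. The free algebra $\Var\free X$ on a set $X$ is multigraded by the degrees in the individual generators. The tensor and symmetric algebras $T(V)$ and $\Sym(V)$ are unital. We write $[a,b]=ab-ba$, except in Example~\ref{ex:Lie}, where the bracket is the multiplication itself.

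\section{Initial dialgebras, scalable bimodules and skew cocycles}\label{sec:2}

We first recall how dialgebras are described by bimodules. We then single out the bimodules and cocycles that give initial dialgebras, and show that the universal ones describe the free objects.

\subsection{Dialgebras and bimodules}\

Let $A\in\Var$. An {\bf $A$-bimodule} is a vector space $M$ with bilinear maps $(a,m)\mapsto am$ and $(m,a)\mapsto ma$. It is a {\bf $\Var$-bimodule} if every $f\in\Sigma$ vanishes whenever one argument lies in $M$ and the others lie in $A$. Equivalently, the split null extension $A\ltimes M$ belongs to $\Var$. The algebra $A$ is a $\Var$-bimodule over itself. Subbimodules, direct sums and pullbacks of $\Var$-bimodules are $\Var$-bimodules.

Let $D$ be a vector space with two multiplications satisfying
\begin{equation}\label{eq:zero}
(a\vdash b)\vdash c=(a\dashv b)\vdash c,\qquad a\dashv(b\vdash c)=a\dashv(b\dashv c),\qquad\forall a,b,c\in D.
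\end{equation}
Let $I(D)$ be the span of the elements $a\vdash b-a\dashv b$. Then \eqref{eq:zero} says that
\begin{equation}\label{eq:halo}
I(D)\vdash D=0=D\dashv I(D).
\end{equation}
For $m\in I(D)$ we get $a\vdash m=a\vdash m-a\dashv m\in I(D)$, and similarly $m\dashv a\in I(D)$. So $I(D)$ is an ideal. The two multiplications coincide on $\overline D=D/I(D)$, and $D$ is a $\overline D$-bimodule by $\bar a\,b=a\vdash b$ and $a\,\bar b=a\dashv b$.

\begin{defi}\cite{DMS,Ko,Po}
The space $D$ is a {\bf $\Var$-dialgebra} if $\overline D\in\Var$ and $D$ is a $\Var$-bimodule over $\overline D$. It is {\bf initial} if moreover $(D,\star)\in\Var$, where $\star$ is given by \eqref{eq:star}.
\end{defi}

Written out, the bimodule condition gives the usual dialgebra identities, one for each $f\in\Sigma$ and each choice of a variable of $f$. For quadratic varieties, \cite{DMS} defines initial dialgebras by explicit identities and proves that these are equivalent to $(D,\star)\in\Var$.

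The following is the well-known relative form of \eqref{eq:av}.

\begin{lem}\label{lem:rel}
Let $N$ be a $\Var$-bimodule over $A\in\Var$, and let $\pi:N\to A$ be a homomorphism of bimodules. Then $u\vdash v=\pi(u)v$ and $u\dashv v=u\pi(v)$ make $N$ a $\Var$-dialgebra.
\end{lem}

\begin{proof}
We have $\pi(u\vdash v)=\pi(u)\pi(v)=\pi(u\dashv v)$. Hence \eqref{eq:zero} holds and $\pi$ induces an algebra homomorphism $\overline N\to A$. The $\overline N$-bimodule $N$ is the pullback of the given one, so it satisfies the bimodule identities. Their images in $\overline N$ show that $\overline N\in\Var$.
\end{proof}

\subsection{The universal initial dialgebra of an algebra}\

For a bimodule $M$ and $s\in\K$, let $M_s$ be the same space with both actions multiplied by $s$.

\begin{defi}\label{def:scal}
Let $M$ be a $\Var$-bimodule over $A\in\Var$.
\begin{enumerate}
\item We call $M$ {\bf scalable} if $M_{1/2}$ is also a $\Var$-bimodule.
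\item A bilinear map $h:A\times A\to M$ is a {\bf skew cocycle} if $A\oplus M$ is a $\Var$-bimodule with the actions
\begin{equation}\label{eq:ext}
a\cdot(b+m)=ab+h(a,b)+am,\qquad (b+m)\cdot a=ba-h(b,a)+ma,
\end{equation}
for all $a,b\in A$ and $m\in M$.
\end{enumerate}
\end{defi}

\begin{pro}\label{pro:D}
Let $h:A\times A\to M$ be a skew cocycle. Then $A\oplus M$ is a $\Var$-dialgebra with
\begin{equation}\label{eq:D}
\begin{aligned}
(a+m)\vdash(b+m')&=ab+h(a,b)+am',\\
(a+m)\dashv(b+m')&=ab-h(a,b)+mb.
\end{aligned}
\end{equation}
It is initial if and only if $M$ is scalable.
\end{pro}

\begin{proof}
Apply Lemma~\ref{lem:rel} to the bimodule \eqref{eq:ext} and its projection onto $A$. This gives \eqref{eq:D}. The cocycle cancels in the average:
\[
(a+m)\star(b+m')=ab+\tfrac12am'+\tfrac12mb.
\]
Thus $(A\oplus M,\star)=A\ltimes M_{1/2}$, and the conclusion follows.
\end{proof}

Write $l_am=am$ and $r_am=ma$. The conditions that $M$ and $M_{1/2}$ are $\Var$-bimodules are polynomial relations among these operators. Let $W(A)$ be the unital associative algebra generated by symbols $l_a,r_a$, linear in $a\in A$, subject to these relations. Then the scalable bimodules are exactly the left $W(A)$-modules.

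The condition on a skew cocycle says that certain sums of terms $w\,h(a,b)$ vanish, where $w\in W(A)$. Let $H(A)$ be the left $W(A)$-module generated by symbols $h(a,b)$, bilinear in $a,b\in A$, subject to these relations. By construction, every skew cocycle with values in a scalable bimodule $M$ is induced by a unique $W(A)$-linear map $H(A)\to M$. Let
\[
\mathcal D(A)=A\oplus H(A)
\]
be the initial dialgebra given by Proposition~\ref{pro:D}.

\begin{thm}\label{thm:univ}
Let $A\in\Var$, and let $D$ be an initial $\Var$-dialgebra. Every algebra homomorphism $\varphi:A\to(D,\star)$ extends uniquely to a homomorphism of dialgebras $\mathcal D(A)\to D$.
\end{thm}

\begin{proof}
The composite $A\to D\to\overline D$ is an algebra homomorphism. So $D$ is a $\Var$-bimodule over $A$ with
\[
a\,u=\varphi(a)\vdash u,\qquad u\,a=u\dashv\varphi(a),\qquad\forall a\in A,\ u\in D.
\]
The ideal $M=I(D)$ is a subbimodule. By \eqref{eq:halo}, we have
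\[
\varphi(a)\star m=\tfrac12am,\qquad m\star\varphi(a)=\tfrac12ma,\qquad\forall a\in A,\ m\in M.
\]
Thus $M_{1/2}$ is the pullback along $\varphi$ of an ideal of $(D,\star)\in\Var$. Hence $M$ is scalable.

Set $h'(a,b)=\frac12\big(\varphi(a)\vdash\varphi(b)-\varphi(a)\dashv\varphi(b)\big)\in M$. Since $\varphi$ is a homomorphism for $\star$, we have
\begin{equation}\label{eq:phi}
\varphi(a)\vdash\varphi(b)=\varphi(ab)+h'(a,b),\qquad
\varphi(a)\dashv\varphi(b)=\varphi(ab)-h'(a,b).
\end{equation}
Give $A\oplus M$ the actions \eqref{eq:ext} defined by $h'$. By \eqref{eq:phi}, the map
\[
A\oplus M\to A\oplus D,\qquad b+m\mapsto\big(b,\varphi(b)+m\big),
\]
is an injective homomorphism into the direct sum of the $\Var$-bimodules $A$ and $D$. Hence $h'$ is a skew cocycle.

Let $\theta:H(A)\to M$ be the $W(A)$-linear map that induces $h'$. By \eqref{eq:halo}, \eqref{eq:D} and \eqref{eq:phi}, the map $a+m\mapsto\varphi(a)+\theta(m)$ preserves both multiplications. It is the only extension of $\varphi$, because $A$ generates $\mathcal D(A)$. Indeed, in $\mathcal D(A)$ we have
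\begin{equation}\label{eq:gen}
h(a,b)=\tfrac12(a\vdash b-a\dashv b),\qquad l_am=a\vdash m,\qquad r_am=m\dashv a,
\end{equation}
for all $a,b\in A$ and $m\in H(A)$.
\end{proof}

Parts (b) and (c) of the next result answer Problems 3 and 6 of \cite{DMS}.

\begin{cor}\label{cor:free}
\begin{enumerate}
\item The free initial dialgebra on $X$ is $\mathcal D(\Var\free X)$.
\item Every $A\in\Var$ is a subalgebra, and even a retract, of $(\mathcal D(A),\star)$.
\item For $u\in\ini{\Var}\free X$, let $u^\star$ be obtained from any expression of $u$ by replacing each $\vdash$ and $\dashv$ by $\star$. Then $u^\star$ is well defined, and $u$ lies in the $\star$-subalgebra generated by $X$ if and only if $u^\star=u$.
\end{enumerate}
\end{cor}

\begin{proof}
A map from $X$ to an initial dialgebra $D$ extends uniquely to a homomorphism $\Var\free X\to(D,\star)$. So (a) follows from Theorem~\ref{thm:univ}. Part (b) follows from $(\mathcal D(A),\star)=A\ltimes H(A)_{1/2}$.

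For (c), take $A=\Var\free X$. The $\star$-subalgebra generated by $X$ is the summand $A$. By \eqref{eq:D}, the projection of $\mathcal D(A)$ onto $A$ sends both $\vdash$ and $\dashv$ to the multiplication of $A$, which is the restriction of $\star$. Hence $u\mapsto u^\star$ is this projection.
\end{proof}

\subsection{The presentation for quadratic varieties}\

Suppose that $\Sigma$ consists of identities of degree three, possibly together with an identity $ab=\varepsilon ba$, where $\varepsilon=\pm1$. Write each $f\in\Sigma$ of degree three as $f=f_1+f_2+f_3$. Here $f_k$ collects the monomials $(x_ix_j)x_k$ and $x_k(x_ix_j)$, in which $x_k$ is multiplied last.

Let $h:A\times A\to M$ be bilinear and $a_1,a_2,a_3\in A$. For such a monomial $u$, define $u^h,u^{h,i},u^{h,j}\in M$ by the table
\[
\begin{array}{c|ccc}
u&u^h&u^{h,i}&u^{h,j}\\ \hline
(x_ix_j)x_k&h(a_ia_j,a_k)&-r_{a_k}h(a_i,a_j)&r_{a_k}h(a_i,a_j)\\
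x_k(x_ix_j)&-h(a_k,a_ia_j)&-l_{a_k}h(a_i,a_j)&l_{a_k}h(a_i,a_j)
\end{array}
\]
and extend the notation linearly to $f_k$.

\begin{pro}\label{pro:quad}
Let $M$ be a $\Var$-bimodule over $A$.
\begin{enumerate}
\item $M$ is scalable if and only if, for each $f\in\Sigma$ of degree three and each $k$, the part $f_k$ vanishes when $x_k\in M$ and the other variables lie in $A$.
\item A bilinear map $h$ is a skew cocycle if and only if
\begin{equation}\label{eq:coc}
2f_k^h=f_i^{h,j}+f_j^{h,i},\qquad\{i,j,k\}=\{1,2,3\},
\end{equation}
for each $f\in\Sigma$ of degree three, and $h(a,b)=-\varepsilon h(b,a)$ in case $ab=\varepsilon ba$ belongs to $\Sigma$.
\end{enumerate}
\end{pro}

\begin{proof}
(a). With $x_k\in M$, the value of $f$ computed in $M_s$ is $sf_k+s^2(f-f_k)$, where the right-hand side is computed in $M$. Since $f$ vanishes in $M$, this equals $(s-s^2)f_k$. Take $s=\frac12$. An identity of degree two is not affected by scaling.

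(b). The bimodule identities for \eqref{eq:ext} already hold on the subbimodule $M$ and on the quotient $A$. It remains to consider the $M$-component $E_i$ of $f(a_1,a_2,a_3)$ when $a_i$ is regarded as an element of $A\oplus M$. A monomial $u$ of $f_i$ contributes $u^h$. A monomial $u$ of $f_j$ or $f_k$ contributes $-u^h+u^{h,i}$. Hence
\[
E_i=f_i^h-f_j^h-f_k^h+f_j^{h,i}+f_k^{h,i}.
\]
Since $f_k^{h,i}+f_k^{h,j}=0$, we obtain
\[
E_i+E_j=-2f_k^h+f_i^{h,j}+f_j^{h,i}.
\]
The three sums $E_i+E_j$ vanish if and only if $E_1,E_2,E_3$ do. The identity $ab=\varepsilon ba$ gives $h(a,b)=-\varepsilon h(b,a)$ directly from \eqref{eq:ext}.
\end{proof}

\begin{rmk}\label{rmk:alg}
Corollary~\ref{cor:free} and Proposition~\ref{pro:quad} give the following procedure for Problem 2. Start with a basis of $A=\Var\free X$ and its multiplication table. Substitute basis elements into (a) to get the relations of $W(A)$, which are linear or quadratic in the generators. Substitute them into (b) to get the relations of $H(A)$. All relations are homogeneous, so linear elimination gives a basis of $H(A)$ in each multidegree. Together with the basis of $A$, it is a basis of $\ini{\Var}\free X$.

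The multiplication table cannot be omitted from the input. The variety defined by $(ab)c=0$ and the variety $\As$ both have the words in $X$ as bases of their free algebras. For the first one every dialgebra is initial, so $\dim\ini{\Var}(3)=18$. On the other hand, $\dim\ini{\As}(3)=12$ by \cite{DMS}.
\end{rmk}

\begin{ex}\label{ex:Lie}
Let $A$ be the free Lie algebra on $X$ and $V=\K X$. A bimodule is scalable when $r_a=-l_a$, $l_{[a,b]}=0$ and $l_al_b=l_bl_a$. Thus $W(A)=\Sym(V)$. A skew cocycle is a symmetric map with
\[
2h([a,b],c)=l_ah(b,c)-l_bh(a,c).
\]
So $H(A)$ is generated by the elements $h(x,x')=h(x',x)$ with $x,x'\in X$.

These generators are free. Indeed, since $A$ is a free Lie algebra, there is a linear map $\partial:A\to W(A)\otimes V$ with $\partial x=1\otimes x$ and $2\partial[a,b]=l_a\partial b-l_b\partial a$. The product $\partial a\cdot\partial b$ in $W(A)\otimes\Sym^2(V)$ is a skew cocycle. Hence $H(A)\cong\Sym(V)\otimes\Sym^2(V)$. This recovers the formula
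\[
\dim\ini{\Lie}(n)=(n-1)!+\binom n2
\]
of \cite{DMS}.
\end{ex}

\section{Free initial left-symmetric dialgebras}\label{sec:3}

We now apply Section~\ref{sec:2} to left-symmetric algebras. We first describe the scalable bimodules over a free algebra, and then prove that the module of skew cocycles is free. This leads to the basis and to the dimension formula.

Throughout the section, $A=\LS\free X$ and $V=\K X$, so that $A=V\oplus A^2$. We use two published results.

\begin{thm}\label{thm:known}
\begin{enumerate}
\item \cite{CL} The space $\LS(n)$ has a basis indexed by the rooted trees on $n$ labelled vertices. Its exponential generating series $a(t)$ satisfies $a=te^a$. The operad $\LS$ is Koszul.
\item \cite{Ch,Fo} Under the commutator, $A$ is a free Lie algebra on a set of multihomogeneous elements.
\end{enumerate}
\end{thm}

Fix a multigraded complement $Y$ of $[A,A]$ in $A$. Then $Y=V\oplus(Y\cap A^2)$. The space $Y$ generates $A$ as a Lie algebra, and by (b) and a comparison of dimensions it generates $A$ freely. Fix a totally ordered multihomogeneous basis $\mathcal Y$ of $Y$ containing $X$.

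\subsection{Scalable bimodules and skew cocycles}\

It is convenient to put $\lambda_a=\frac12l_a$ and $\rho_a=\frac12r_a$. For a bilinear map $h$, put
\[
\sigma(a,b)=h(a,b)+h(b,a).
\]

\begin{lem}\label{lem:LSrel}
The algebra $W(A)$ is defined by the relations
\begin{equation}\label{eq:W}
\lambda_{[a,b]}=0,\qquad\lambda_a\lambda_b=\lambda_b\lambda_a,\qquad\rho_{ab}=0,\qquad
\lambda_a\rho_b=\rho_b(\lambda_a-\rho_a),
\end{equation}
for all $a,b\in A$. A bilinear map $h$ into a $W(A)$-module is a skew cocycle if and only if
\begin{align}
h(a,bc)&=\lambda_bh(a,c)+\rho_c\sigma(a,b),\label{eq:I}\\
h([a,b],c)&=\lambda_ah(b,c)-\lambda_bh(a,c),\qquad\forall a,b,c\in A.\label{eq:II}
\end{align}
\end{lem}

\begin{proof}
The bimodule identities for \eqref{eq:LS} are
\begin{equation}\label{eq:bimod}
l_{[a,b]}=l_al_b-l_bl_a,\qquad l_ar_b=r_bl_a-r_br_a+r_{ab}.
\end{equation}
The parts of \eqref{eq:LS} are
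\[
f_1=-x_1(x_2x_3),\qquad f_2=x_2(x_1x_3),\qquad f_3=[x_1,x_2]x_3.
\]
By Proposition~\ref{pro:quad}\,(a), scalability adds $r_{ab}=0$ and $l_{[a,b]}=0$ to \eqref{eq:bimod}. This gives \eqref{eq:W}.

With $(a_1,a_2,a_3)=(a,b,c)$, we have
\begin{align*}
f_1^h&=h(a,bc),& f_1^{h,2}&=l_ah(b,c)=-f_1^{h,3},\\
f_2^h&=-h(b,ac),& f_2^{h,3}&=l_bh(a,c)=-f_2^{h,1},\\
f_3^h&=h([a,b],c),& f_3^{h,2}&=r_c\sigma(a,b)=-f_3^{h,1}.
\end{align*}
So \eqref{eq:coc} is \eqref{eq:I} for $k=1$, is \eqref{eq:I} with $a$ and $b$ exchanged for $k=2$, and is \eqref{eq:II} for $k=3$.
\end{proof}

\begin{pro}\label{pro:W}
The algebra $W(A)$ has a basis consisting of the monomials
\[
\rho_{x_k}\cdots\rho_{x_1}\lambda_{y_1}\cdots\lambda_{y_m},\qquad k,m\geq0,
\]
where $x_1,\dots,x_k\in X$ and $y_1\leq\dots\leq y_m$ lie in $\mathcal Y$.
\end{pro}

\begin{proof}
By \eqref{eq:W}, the algebra is generated by the $\rho_x$ with $x\in X$ and the $\lambda_y$ with $y\in\mathcal Y$. The remaining relations are
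\[
\lambda_y\lambda_z=\lambda_z\lambda_y,\qquad\lambda_y\rho_x-\rho_x\lambda_y=-\rho_x\rho_y,
\]
where $\rho_y=0$ for $y\notin X$. Let $\delta_y$ be the derivation of the free associative algebra on the $\rho_x$ with $\delta_y(\rho_x)=-\rho_x\rho_y$. Then
\[
\delta_y\delta_z(\rho_x)=\rho_x\rho_y\rho_z+\rho_x\rho_z\rho_y
\]
is symmetric in $y$ and $z$. So these derivations commute. The relations above are therefore those of the smash product of $T(V)$ with $\Sym(Y)$, acting by the $\delta_y$. Its underlying space is $T(V)\otimes\Sym(Y)$.
\end{proof}

The next identity is what makes \eqref{eq:I} compatible with left-symmetry and with \eqref{eq:II}.

\begin{lem}\label{lem:key}
Let $h$ take values in a $W(A)$-module. Suppose that \eqref{eq:I} and \eqref{eq:II} hold for every ordering of three given elements $a,b,c$. Then
\begin{equation}\label{eq:key}
\rho_d\,\sigma(a,[b,c])=\lambda_b\rho_d\,\sigma(a,c)-\lambda_c\rho_d\,\sigma(a,b),\qquad\forall d\in A.
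\end{equation}
\end{lem}

\begin{proof}
We have
\begin{align*}
h(a,[b,c])&\overset{\eqref{eq:I}}{=}\lambda_bh(a,c)+\rho_c\sigma(a,b)-\lambda_ch(a,b)-\rho_b\sigma(a,c),\\
h([b,c],a)&\overset{\eqref{eq:II}}{=}\lambda_bh(c,a)-\lambda_ch(b,a).
\end{align*}
Their sum is
\[
\sigma(a,[b,c])=(\lambda_b-\rho_b)\sigma(a,c)-(\lambda_c-\rho_c)\sigma(a,b).
\]
Apply $\rho_d$ and use the last relation in \eqref{eq:W}.
\end{proof}

\subsection{Freeness of the module of skew cocycles}\

\begin{lem}\label{lem:ker}
The kernel of the multiplication $A\otimes A\to A^2$ is spanned by the elements
\begin{equation}\label{eq:ker}
[b,c]\otimes d-b\otimes cd+c\otimes bd,\qquad b,c,d\in A.
\end{equation}
\end{lem}

\begin{proof}
Let $N$ be their span, which lies in the kernel by \eqref{eq:LS}. Put $B=V\oplus(A\otimes A)/N$. Let $\mu:B\to A$ be the identity on $V$ and the multiplication on the second summand. The product $u\,u'=\mu(u)\otimes\mu(u')+N$ makes $B$ a left-symmetric algebra and $\mu$ a homomorphism.

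Let $\nu:A\to B$ be the homomorphism that is the identity on $V$. Then $\mu\nu=\id$. Moreover $\nu(ab)=a\otimes b+N$, so $\nu$ is surjective. Hence $\mu$ is bijective.
\end{proof}

\begin{thm}\label{thm:free}
The $W(A)$-module $H(A)$ is free, with basis $\{h(y,x)\mid y\in\mathcal Y,\ x\in X\}$.
\end{thm}

\begin{proof}
By \eqref{eq:II}, the submodule generated by these elements contains $h(a,x)$ for all $a\in A$ and $x\in X$. By \eqref{eq:I} and induction on $\deg a+\deg c$, it contains every $h(a,c)$. So the elements generate $H(A)$.

Let $M$ be the free $W(A)$-module on symbols $e_{y,x}$. It suffices to construct a skew cocycle $h:A\times A\to M$ with $h(y,x)=e_{y,x}$. Indeed, the induced map $H(A)\to M$ then sends the generators to a basis.

\smallskip
\noindent{\it Step 1: the values on $A\times V$.}
By \eqref{eq:W}, the map $a\mapsto\lambda_a$ is a representation of the Lie algebra $A$ on $M$. This Lie algebra is free on $\mathcal Y$. So for each $x\in X$, the assignment $y\mapsto y+e_{y,x}$ extends to a Lie algebra homomorphism from $A$ to the semidirect product of $A$ and $M$. Write it as $a\mapsto a+h(a,x)$, and extend $h$ linearly in the second argument. Then \eqref{eq:II} holds for all $a,b\in A$ and $c\in V$.

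\smallskip
We define the remaining values by induction on the total degree of the arguments, all of which are taken to be homogeneous. Let $n\geq3$. Suppose that $h$ is defined on all pairs of total degree less than $n$, and that \eqref{eq:I} and \eqref{eq:II} hold for all triples of total degree less than $n$. For $n=3$, this is given by Step 1.

\smallskip
\noindent{\it Step 2: the definition in degree $n$.}
Fix $a\in A$. On the component of $A\otimes A$ of degree $n-\deg a$, define a linear map
\[
F(b\otimes c)=\lambda_bh(a,c)+\rho_c\sigma(a,b).
\]
Only values of $h$ of total degree less than $n$ occur here. For $b,c,d$ of total degree $n-\deg a$, the relations \eqref{eq:W} and the induction hypothesis give
\begin{align*}
F([b,c]\otimes d)&=\rho_d\sigma(a,[b,c]),\\
F(b\otimes cd)&=\lambda_bh(a,cd)=\lambda_b\lambda_ch(a,d)+\lambda_b\rho_d\sigma(a,c),\\
F(c\otimes bd)&=\lambda_ch(a,bd)=\lambda_c\lambda_bh(a,d)+\lambda_c\rho_d\sigma(a,b).
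\end{align*}
The triple $a,b,c$ has total degree less than $n$, so Lemma~\ref{lem:key} applies to it. Since $\lambda_b$ and $\lambda_c$ commute, it shows that $F$ vanishes on \eqref{eq:ker}. By Lemma~\ref{lem:ker}, we may set $h(a,bc)=F(b\otimes c)$. This defines $h$ in total degree $n$, linearly in $a$, so that \eqref{eq:I} holds.

\smallskip
\noindent{\it Step 3: equation \eqref{eq:II} in degree $n$.}
By Step 1, we may assume that its last argument is a product $cd$. We have
\begin{align*}
h([a,b],cd)&\overset{\eqref{eq:I}}{=}\lambda_ch([a,b],d)+\rho_d\sigma(c,[a,b])\\
&=\lambda_c\big(\lambda_ah(b,d)-\lambda_bh(a,d)\big)+\lambda_a\rho_d\sigma(c,b)-\lambda_b\rho_d\sigma(c,a)\\
&=\lambda_a\big(\lambda_ch(b,d)+\rho_d\sigma(b,c)\big)-\lambda_b\big(\lambda_ch(a,d)+\rho_d\sigma(a,c)\big)\\
&\overset{\eqref{eq:I}}{=}\lambda_ah(b,cd)-\lambda_bh(a,cd).
\end{align*}
The second equality uses \eqref{eq:II} and Lemma~\ref{lem:key} in total degree less than $n$. This completes the induction. By Lemma~\ref{lem:LSrel}, the map $h$ is a skew cocycle.
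\end{proof}

\subsection{The basis and the dimensions}\

We regard $A$ as a subspace of $\ini{\LS}\free X$ by computing its products with $\star$. Put
\[
\{y,x\}=y\vdash x-y\dashv x.
\]

\begin{thm}\label{thm:basis}
A basis of $\ini{\LS}\free X$ is formed by any basis of $A$ together with the elements
\begin{equation}\label{eq:basis}
\Big(\cdots\Big(\big(y_1\vdash(y_2\vdash\cdots(y_m\vdash\{y,x\})\cdots)\big)\dashv x_1\Big)\dashv\cdots\Big)\dashv x_k,
\end{equation}
where $k,m\geq0$, the elements $x,x_1,\dots,x_k\in X$ and $y\in\mathcal Y$ are arbitrary, and $y_1\leq\dots\leq y_m$ lie in $\mathcal Y$.
\end{thm}

\begin{proof}
By \eqref{eq:gen}, the element \eqref{eq:basis} equals
\[
2^{k+m+1}\rho_{x_k}\cdots\rho_{x_1}\lambda_{y_1}\cdots\lambda_{y_m}h(y,x).
\]
The conclusion follows from Corollary~\ref{cor:free}, Proposition~\ref{pro:W} and Theorem~\ref{thm:free}.
\end{proof}

A multilinear element \eqref{eq:basis} involves only multilinear elements of $\mathcal Y$. These can be chosen explicitly, which gives a fully explicit basis of the operad $\ini{\LS}$. The generating series $y(t)$ below is known from \cite{Ch}.

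\begin{pro}\label{pro:Y}
The exponential generating series of the multilinear components of $Y$ is $y=1-e^{-a}$. For a finite nonempty set $S\subseteq X$ with a chosen element $x$, the multilinear elements of $\mathcal Y$ on $S$ may be taken to be the products
\begin{equation}\label{eq:Y}
(\cdots((x\,w_1)w_2)\cdots)w_k,\qquad k\geq0.
\end{equation}
Here $w_1,\dots,w_k$ are rooted trees on the successive blocks of an ordered partition of $S\setminus\{x\}$.
\end{pro}

\begin{proof}
The operad $\Lie$ has the series $-\log(1-t)$. Since $A$ is the free Lie algebra on $Y$, we get $a=-\log(1-y)$, which is the first assertion.

Every multilinear monomial on $S$ is obtained from $x$ by a sequence of multiplications $l_u$ and $r_u$, where the $u$ do not involve $x$. Replace each $l_u$ by $\ad_u+r_u$, where $\ad_u=l_u-r_u$. The second identity in \eqref{eq:bimod}, applied to the bimodule $A$, reads
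\[
r_v\,\ad_u=\ad_u\,r_v+r_ur_v-r_{uv}.
\]
It moves a factor $\ad_u$ to the left, up to terms with fewer such factors. An operator beginning with $\ad_u$ takes values in $[A,A]$. By induction on the number of these factors, the products \eqref{eq:Y} span the multilinear component of $A/[A,A]$ on $S$.

Their number is $(|S|-1)!$ times the coefficient of $t^{|S|-1}$ in $1/(1-a)$. From $a=te^a$ we get $a'=e^a/(1-a)$, and hence $y'=e^{-a}a'=1/(1-a)$. So this number is the dimension of the component, and the products form a basis.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introA}]
The isomorphism restates Theorem~\ref{thm:basis}. The multilinear components of $A$, $T(V)$, $\Sym(Y)$, $Y$ and $V$ have the exponential generating series $a$, $1/(1-t)$, $e^y$, $y$ and $t$. This gives \eqref{eq:egf}.
\end{proof}

\begin{ex}
We have $y=\sum_{n\geq1}(n-1)^{n-1}t^n/n!$, with $0^0=1$. Expanding \eqref{eq:egf} gives the following dimensions.
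\[
\begin{array}{c|ccccccc}
n&1&2&3&4&5&6&7\\ \hline
A&1&2&9&64&625&7776&117649\\
H(A)&0&2&15&112&995&10866&145278\\ \hline
\ini{\LS}(n)&1&4&24&176&1620&18642&262927
\end{array}
\]
The first five totals agree with the machine computation \eqref{eq:table}.
\end{ex}

\section{Koszul duality for initial dialgebras}\label{sec:4}

In this section $\Var$ is quadratic, and hence so is $\ini{\Var}$. We first show that the passage from $\Var$ to $\ini{\Var}$ can destroy Koszulness. We then turn to the embedding problems for the dual operads.

\subsection{Failure of Koszulness}\

For a binary quadratic operad $\mathcal P$, put
\[
f_{\mathcal P}(t)=\sum_{n\geq1}\dim\mathcal P(n)\frac{t^n}{n!},\qquad g_{\mathcal P}(t)=-f_{\mathcal P}(-t).
\]
By Ginzburg and Kapranov \cite{GK} (see also \cite[Chapter 7]{LV}), $\mathcal P$ is Koszul if and only if $\mathcal P^!$ is. In that case $f_{\mathcal P^!}$ is the compositional inverse of $g_{\mathcal P}$. In particular, this inverse has nonnegative coefficients.

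Testing this positivity is a standard method \cite{DMR,DZ}. We use it through Pringsheim's theorem \cite[Theorem IV.6]{FS}: a power series with nonnegative coefficients and finite radius of convergence $R>0$ is singular at $R$.

\begin{lem}\label{lem:test}
Suppose that $g=g_{\mathcal P}=t-\alpha t^2+\beta t^3+\cdots$ converges near $0$ and continues analytically along $[0,\infty)$ with $g'>0$. If $\mathcal P$ is Koszul, then
\begin{equation}\label{eq:test}
s+\alpha s^2+(2\alpha^2-\beta)s^3\leq t,\qquad\text{where } s=g(t),
\end{equation}
for every $t\geq0$.
\end{lem}

\begin{proof}
Let $\phi(s)=s+\alpha s^2+(2\alpha^2-\beta)s^3+\cdots$ be the inverse series, and let $R>0$ be its radius of convergence. The inverse function $g^{-1}$ is analytic along $[0,g(t)]$ and agrees with $\phi$ near $0$. If $R\leq g(t)$, then $g^{-1}$ would continue $\phi$ analytically across $R$. This contradicts Pringsheim's theorem. Hence $R>g(t)$ and $\phi(g(t))=t$. Discarding the nonnegative terms of degree at least four gives \eqref{eq:test}.
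\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:introB}]
The operads $\As$, $\Lie$ and $\LS$ are Koszul \cite{CL,GK}. In each case we check that $g=g_{\ini{\Var}}$ satisfies the hypotheses of Lemma~\ref{lem:test} and violates \eqref{eq:test}.

\smallskip
\noindent{\it The associative case.}
By \cite{DMS}, $\dim\ini{\As}(n)$ is $2\cdot n!$ for $n=2,3$ and $n!$ otherwise. Thus
\[
g=\frac t{1+t}-t^2+t^3,\qquad g'=\frac1{(1+t)^2}-2t+3t^2.
\]
The polynomial $-2t+3t^2$ is at least $-\frac13$. It is negative only for $0<t<\frac23$, where $(1+t)^{-2}>\frac9{25}>\frac13$. So $g'>0$. Here $\alpha=\beta=2$. For $t=1$ we have $s=\frac12$ and
\[
s+2s^2+6s^3=\tfrac74>1.
\]

\smallskip
\noindent{\it The Lie case.}
By Example~\ref{ex:Lie},
\[
g=\log(1+t)-\tfrac12t^2e^{-t},\qquad g'=\frac1{1+t}-\big(t-\tfrac12t^2\big)e^{-t}.
\]
Since $t-\frac12t^2\leq\frac12$ and $e^{-t}\leq1/(1+t)$, we have $g'>0$. Here $\alpha=1$ and $\beta=\frac56$. For $t=4$ we have $s=\log5-8e^{-4}>1.4$ and
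\[
s+s^2+\tfrac76s^3>6>4.
\]

\smallskip
\noindent{\it The left-symmetric case.}
The substitution $t=we^w$ is an analytic bijection of $[0,\infty)$ with positive derivative. We have $a(-t)=-w$ and $y(-t)=-u$, where $u=e^w-1$. So \eqref{eq:egf} gives
\[
g=w-pq,\qquad p=\frac t{1+t},\qquad q=ue^{-u}.
\]
Note that $0\leq p<1$ and $0\leq q\leq e^{-1}$. Both $1+w$ and $e^w$ are at most $1+we^w$, so
\[
0<\frac{dp}{dw}=\frac{(1+w)e^w}{(1+we^w)^2}\leq1.
\]
Moreover $dq/dw=(1-u^2)e^{-u}\leq1$. This derivative is positive only for $u<1$. In that range $t<2\log2<1.4$, and hence $p<0.6$. Therefore
\[
\frac{d(pq)}{dw}\leq e^{-1}+0.6<1,
\]
which proves $g'>0$. Here $\alpha=2$ and $\beta=4$. For $w=2$ we have $t=2e^2<15$ and $s\geq2-e^{-1}>1.6$. Hence
\[
s+2s^2+4s^3>23>t.
\]

Thus none of the three operads $\ini{\Var}$ is Koszul, and neither are their duals.
\end{proof}

\subsection{Embeddings for the dual operads}\

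Let $\succ$ and $\prec$ be the operations of $(\ini{\Var})^!$ dual to $\vdash$ and $\dashv$. The following observation answers Problem 8 of \cite{DMS}. Its case $\Var=\Lie$ answers Problem 7.

\begin{pro}\label{pro:dual}
The operad $\Var^!$ is a retract of $(\ini{\Var})^!$. Every $\Var^!$-algebra $B$ becomes a $(\ini{\Var})^!$-algebra under
\[
a\succ b=a\prec b=\tfrac12ab,\qquad\forall a,b\in B,
\]
and the sum of these two operations is the multiplication of $B$.
\end{pro}

\begin{proof}
There is a morphism of operads $\iota:\Var\to\ini{\Var}$ sending the multiplication to $\star$. There is also a morphism $\pi:\ini{\Var}\to\Var$ sending $\vdash$ and $\dashv$ to the multiplication, obtained from Proposition~\ref{pro:D} with $M=0$. Both are induced by maps of the generating spaces, and $\pi\iota=\id$.

Koszul duality is contravariant for such morphisms, acting on generators by transposition. We obtain
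\[
\xymatrix@C=3em{
\Var\ar[r]^-{\iota}&\ini{\Var}\ar[r]^-{\pi}&\Var\\
\Var^!&(\ini{\Var})^!\ar[l]_-{\iota^!}&\Var^!\ar[l]_-{\pi^!}
}
\]
in which both rows compose to the identity. The morphism $\pi^!$ sends the multiplication to the sum of $\succ$ and $\prec$. The morphism $\iota^!$ sends each of $\succ$ and $\prec$ to one half of the multiplication. Pulling $B$ back along $\iota^!$ gives the conclusion.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} M. Aguiar, Pre-Poisson algebras, {\it Lett. Math. Phys.} 54 (2000), 263--277.

\bibitem{Ch} F. Chapoton, Free pre-Lie algebras are free as Lie algebras, {\it Canad. Math. Bull.} 53 (2010), 425--437.

\bibitem{CL} F. Chapoton and M. Livernet, Pre-Lie algebras and the rooted trees operad, {\it Int. Math. Res. Not.} 2001, no. 8, 395--408.

\bibitem{DMS} A. Dauletiyarova, A. Makhlouf and B. Sartayev, Varieties of initial dialgebras and some of their Koszul dual operads, {\it Commun. Math.}, doi:10.46298/cm.17559; arXiv:2601.16619.

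\bibitem{DMR} V. Dotsenko, M. Markl and E. Remm, Non-Koszulness of operads and positivity of Poincar\'e series, {\it Doc. Math.} 25 (2020), 309--328.

\bibitem{DZ} A. Dzhumadil'daev and P. Zusmanovich, The alternative operad is not Koszul, {\it Exp. Math.} 20 (2011), 138--144.

\bibitem{FS} P. Flajolet and R. Sedgewick, {\it Analytic Combinatorics}, Cambridge University Press, 2009.

\bibitem{Fo} L. Foissy, Finite-dimensional comodules over the Hopf algebra of rooted trees, {\it J. Algebra} 255 (2002), 89--120.

\bibitem{GK} V. Ginzburg and M. Kapranov, Koszul duality for operads, {\it Duke Math. J.} 76 (1994), 203--272.

\bibitem{GuK} V. Yu. Gubarev and P. S. Kolesnikov, Operads of decorated trees and their duals, {\it Comment. Math. Univ. Carolin.} 55 (2014), 421--445.

\bibitem{Ko} P. S. Kolesnikov, Varieties of dialgebras and conformal algebras, {\it Sib. Math. J.} 49 (2008), 257--272.

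\bibitem{KS} P. S. Kolesnikov and B. K. Sartayev, Initial pre-algebras as a generalization of dendriform algebras, arXiv:2607.12393.

\bibitem{Lo} J.-L. Loday, Dialgebras, in {\it Dialgebras and Related Operads}, Lecture Notes in Math. 1763, Springer, 2001, 7--66.

\bibitem{LV} J.-L. Loday and B. Vallette, {\it Algebraic Operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem{Po} A. P. Pozhidaev, 0-dialgebras with bar-unity and nonassociative Rota--Baxter algebras, {\it Sib. Math. J.} 50 (2009), 1070--1080.

\end{thebibliography}

\end{document}
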